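\documentclass[pra,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Measurement-based quantum computation cannot avoid feed-forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In measurement-based quantum computation~\cite{RB}, a gate $U$ is carried out
by measuring single particles of a resource state that does not depend on $U$.
The outcomes are random, and one obtains $BU$, with an outcome-dependent
byproduct $B$. Morimae deduced from the no-signaling principle that byproducts
occur for every universal resource state~\cite{M1}, and later that they carry
two bits of entropy per qubit~\cite{M2}. Byproducts matter because they lead to
feed-forward, the adjustment of later measurements to earlier outcomes. But
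these results do not show that feed-forward is needed. A well-chosen state
might let us perform all measurements at once and remove the byproduct at the
end. Known constraints on the order of measurements assume a graph or
stabilizer state~\cite{gflow,RSWH}, or a controller restricted to
parities~\cite{Hoban,Frembs}, and many schemes fall outside these
assumptions~\cite{Gross}. Can some other state do without feed-forward? We
prove that, for exact gates, it cannot. Whatever the resource state and the
classical processing, non-adaptive projective measurements of single qubits
supply at most $2^n-1$ of the $4^n-1$ parameters of an $n$-qubit gate. The other
$4^n-2^n$ must enter through operations that wait for the outcomes, and this
number is attained. Feed-forward remains necessary if byproducts may range
freely over a proper closed subgroup. It is also necessary for particles of any
dimension when two gates are programmed on separate particles.

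\section{No-signaling principle}

Let two parts of a system be measured with settings $x,y$ and outcomes $a,b$.
The no-signaling principle~\cite{PR} requires the distribution of $a$ to be
independent of $y$. In quantum theory it is the identity
\begin{equation}
\sum_b \Tr[(E^x_a\otimes F^y_b)\rho]=\Tr[(E^x_a\otimes I)\rho].
\label{ns}
\end{equation}

Reference~\cite{M1} applies it to the cut between the measured particles and
the output: without byproducts, the output would reveal the chosen gate. We
apply it to cuts \emph{inside} the measured region. The statistics of a measured
qubit depend on the gate only through the axis of that qubit. The constraints
that different gates impose on it therefore concern one and the same linear
map, and they can be combined.

\section{Measurement-based quantum computation}

Put $D=2^n$. As in Ref.~\cite{M2}, a gate has to act correctly on an arbitrary
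input state $\sigma$. Preparing the resource state and coupling it to the input
is a fixed operation, which we purify to an isometry
\[
V:\mathbb C^D\to\mathcal H_M\otimes\mathcal H_O,
\qquad \mathcal H_M=(\mathbb C^2)^{\otimes N}.
\]
Alice holds the $N$ qubits of $M$. Bob holds $O$, a finite-dimensional system
that contains everything else, including the purification. Nothing is assumed
about $V$ or the size of $N$.

Alice measures without feed-forward. On qubit $j$ she measures
$m_j\cdot\tau$, where $\tau=(X,Y,Z)$ and $m_j$ is a unit vector. The axes
$m=(m_1,\dots,m_N)$ may depend on the whole gate $U$ in any way, continuous or
not. The outcome $s\in\{0,1\}^N$ has the Kraus operator
$K_s=(\langle s;m|\otimes I)V$, where $|s;m\rangle$ is the product eigenvector.

Bob receives $s$ and applies a channel $\mathcal C_s$ from $O$ to $n$ qubits.
We call the list $\mathcal C=(\mathcal C_s)_s$ a \emph{correction table}. The
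pair $(m,\mathcal C)$ implements $U$ if
\begin{equation}
\sum_s\mathcal C_s(K_s\sigma K_s^\dagger)=U\sigma U^\dagger
\quad\text{for all }\sigma .
\label{impl}
\end{equation}
Adaptive schemes are included. We give Bob every qubit whose basis depends on
other outcomes, and make its measurement part of $\mathcal C_s$.

Bob may choose his table, depending on $U$, from a set $\mathcal T$. We take
$\mathcal T$ to be semialgebraic, that is, described by finitely many polynomial
equations and inequalities in the entries of the channels. Its dimension
\[
k=\dim\mathcal T
\]
counts the continuous parameters available to the operations that wait for
outcomes. There are two basic examples.

(i) There is no feed-forward, and Bob only removes a byproduct that belongs to a
finite set of unitaries. Then $k=0$, even if the rule that assigns byproducts to
outcomes is nonlinear and changes with $U$.

(ii) In addition, $r$ qubits are measured adaptively by the usual
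rule~\cite{RB}: in a fixed plane, at an angle $\pm\theta_j$ whose sign is a
function of earlier outcomes. There are finitely many such functions, so
$k\le r$.

Let $\mathcal G\subset\SU(D)$ be the set of gates implemented by some $m$ and
some $\mathcal C\in\mathcal T$. The scheme is universal if
$\mathcal G=\SU(D)$, a set of dimension $4^n-1$.

\begin{theorem}
For every $V$ and $\mathcal T$,
\[
\dim\mathcal G\le 2^n-1+k .
\]
For every $k$ with $0\le k\le4^n-2^n$, some scheme attains equality. For
$k=4^n-2^n$, some scheme is universal.
\end{theorem}

Thus no scheme of type (i) is universal, even for $n=1$. Among schemes of type
(ii), on all resource states, the least number of adaptively measured qubits
that allows universality is exactly $4^n-2^n$.

One might try to escape with a continuum of byproducts, for instance by asking
for the output only up to single-qubit unitaries. If these are chosen separately
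for each outcome, $k$ can be of order $2^N$, and Theorem~1 says nothing. The
next result covers this case.

\begin{theorem}
Let $H$ be a proper closed subgroup of $\SU(D)$, and let $\mathcal B$ be a finite
union of cosets $CH$. Suppose that Bob only removes a byproduct
$B_s\in\mathcal B$ from an $n$-qubit output register, where $B_s$ may depend
arbitrarily on $s$ and $U$. Then $\mathcal G$ has measure zero and is nowhere
dense.
\end{theorem}

Finally we return to the fixed input of Ref.~\cite{M1}, and allow arbitrary
particles and measurements. In exchange we assume that, as on the cluster state,
different gates are programmed on different particles.

\begin{theorem}
Fix a finite-dimensional resource state with $M=M_1\cup M_2$, and infinite sets
$S_1\subset(0,\pi/2)$ and $S_2\subset[0,\pi)$. Let $M_1$ be measured with a POVM
that depends only on $\alpha$, and $M_2$ with a POVM that depends only on
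$\beta$, with outcomes in fixed finite sets. Let Bob choose among finitely many
correction tables. Then he cannot obtain the qubit state
$e^{-i\beta Z}e^{-i\alpha Y}|0\rangle$ exactly for all $\alpha\in S_1$ and
$\beta\in S_2$.
\end{theorem}

\section{Proof}

We use two standard facts about semialgebraic sets~\cite{BCR,vdD}.

(F1) A projection of a semialgebraic set is semialgebraic and has no larger
dimension. If the projection has dimension at most $k$ and every fiber has
dimension at most $e$, then the set has dimension at most $k+e$. A semialgebraic
subset of $\SU(D)$ of dimension below $D^2-1$ has measure zero and is nowhere
dense.

(F2) Let $\mathcal X\subset\mathbb R^a\times\mathbb R^b$ be semialgebraic, and
let its projection to $\mathbb R^b$ have dimension $e$. Then this projection
contains a smooth submanifold $\Omega$ diffeomorphic to $(0,1)^e$, and there is
a smooth map $f:\Omega\to\mathbb R^a$ with $(f(y),y)\in\mathcal X$ for all
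$y\in\Omega$.

Equation~(\ref{impl}) is polynomial in $m$, $\mathcal C$, $U$ and $\bar U$, so
these facts apply to its solutions. Fact (F2) is the reason why we need no
continuity assumption on Alice's choices.

Let $W_s$ be a Stinespring isometry of $\mathcal C_s$. All Kraus operators of a
unitary channel are proportional to that unitary. Hence Eq.~(\ref{impl}) gives
vectors $|a_s\rangle$ such that
\begin{equation}
W_sK_s=U\otimes|a_s\rangle,\qquad
K_s^\dagger K_s=p_sI,
\label{branch}
\end{equation}
where $p_s=\langle a_s|a_s\rangle$ and $\sum_sp_s=1$. In particular, the
outcomes reveal nothing about the input.

\subsection{A constraint on Alice's measurements}

Write $[A]_0=A-(\Tr A/D)I$ for the traceless part of a $D\times D$ matrix, and
$\dd$ for the exterior derivative.

\begin{lemma}
Let the axes $m_j$ be smooth functions on a manifold $\Omega$ diffeomorphic to an
open cube. Suppose that $K_s^\dagger K_s\propto I$ for every $s$ at every point.
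Then the eigenvectors can be chosen smoothly so that
\begin{equation}
\Big[\sum_sK_s^\dagger\,\dd K_s\Big]_0=i\sum_{j=1}^NQ_j\,\dd\theta_j ,
\label{closed}
\end{equation}
with constant Hermitian matrices $Q_j$ and smooth real functions $\theta_j$. In
particular, this one-form is closed.
\end{lemma}

\begin{proof}
Since $\Omega$ is contractible, there are smooth maps $g_j:\Omega\to\SU(2)$ with
$g_j^\dagger Zg_j=m_j\cdot\tau$. We take
$\langle s;m|=\langle s|\,g_1\otimes\cdots\otimes g_N$. For a $2\times2$ matrix
$A$, let $A^{(j)}$ be $A$ acting on qubit $j$, and define
\[
\Lambda_j(A)=[V^\dagger A^{(j)}V]_0 .
\]
This linear map does not depend on the point of $\Omega$, and $\Lambda_j(I)=0$.
Summing over $s$ gives
\begin{equation}
\Big[\sum_sK_s^\dagger\,\dd K_s\Big]_0=\sum_j\Lambda_j(g_j^\dagger\,\dd g_j).
\label{local}
\end{equation}
By no-signaling, the axes of the other qubits drop out when we sum over their
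outcomes. Thus at every point of $\Omega$,
\begin{equation}
\Lambda_j(m_j\cdot\tau)=\Big[\sum_s(-1)^{s_j}K_s^\dagger K_s\Big]_0=0 .
\label{blind}
\end{equation}
For each $j$ there are two cases.

Suppose that the values of $m_j$ on $\Omega$ span $\mathbb R^3$. Then
Eq.~(\ref{blind}) forces $\Lambda_j=0$, and qubit $j$ contributes nothing to
Eq.~(\ref{local}). We set $Q_j=0$.

Otherwise, the values of $m_j$ lie in a plane with orthonormal basis $e_1,e_2$.
Since $\Omega$ is simply connected, $m_j=e_1\cos\theta_j+e_2\sin\theta_j$ for a
smooth function $\theta_j$. With $e_3=e_1\times e_2$, we can choose
$g_j=g_j^0\exp(i\theta_j\,e_3\cdot\tau/2)$, where $g_j^0$ is constant. Then
$g_j^\dagger\dd g_j=(i/2)(e_3\cdot\tau)\,\dd\theta_j$, and qubit $j$ contributes
$iQ_j\dd\theta_j$ with $Q_j=\Lambda_j(e_3\cdot\tau)/2$.
\end{proof}

In words, a qubit whose axis explores all directions is decoupled from the
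input. Every other qubit drives the gate through one fixed generator.

\subsection{Proof of Theorem 1}

First fix one table $\mathcal C$, and let $e$ be the dimension of the set of
gates implemented with it. By (F2), this set contains an $e$-dimensional cube
$\Omega\subset\SU(D)$ on which valid axes $m$ can be chosen smoothly. The Lemma
applies by Eq.~(\ref{branch}). The isometries $W_s$ are constant, so the vectors
$|a_s\rangle$ are smooth and
\[
K_s^\dagger\,\dd K_s=(W_sK_s)^\dagger\,\dd(W_sK_s)
=p_s\,U^\dagger\dd U+\langle a_s|\dd a_s\rangle I .
\]
We sum over $s$ and take the traceless part. As $U^\dagger\dd U$ is traceless,
\[
U^\dagger\dd U=i\sum_jQ_j\,\dd\theta_j .
\]
The right side is closed, whereas
$\dd(U^\dagger\dd U)=-(U^\dagger\dd U)\wedge(U^\dagger\dd U)$. In coordinates on
$\Omega$, this means that
\[
[\,U^\dagger\partial_\mu U,\;U^\dagger\partial_\nu U\,]=0
\qquad(\mu,\nu=1,\dots,e).
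\]
At any point, the matrices $U^\dagger\partial_\mu U$ are therefore commuting,
traceless and anti-Hermitian. They are also linearly independent, since $\Omega$
is a submanifold. Diagonalizing them simultaneously gives $e\le D-1$.

Now consider all pairs $(\mathcal C,U)$ such that $\mathcal C\in\mathcal T$ and
Eq.~(\ref{impl}) holds for some $m$. Each fiber over $\mathcal T$ has dimension
at most $D-1$. By (F1), the set of pairs has dimension at most $k+D-1$, and so
does its projection $\mathcal G$. This proves the bound.

To attain it we use the standard pattern for Pauli rotations~\cite{BB}. List the
non-identity Pauli strings as $P_1,\dots,P_{D^2-1}$, starting with the $D-1$
strings made of $I$ and $Z$. Put $L=D-1+k$. The isometry $V$ prepares $L$
ancillas in $|+\rangle$ and, for $l=1,\dots,L$ in turn, applies $P_l$ to the
input controlled on ancilla $l$. Measuring that ancilla in the basis
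$\{e^{i\phi_lX}|s_l\rangle\}$ replaces the controlled gate by
\[
2^{-1/2}P_l^{s_l}e^{-i\phi_lP_l}.
\]
Choose $\phi_l=\theta_l$ if the accumulated byproduct
$P_{l-1}^{s_{l-1}}\cdots P_1^{s_1}$ commutes with $P_l$, and $\phi_l=-\theta_l$
otherwise. Up to a Pauli byproduct, the result is
\[
U(\theta)=e^{-i\theta_LP_L}\cdots e^{-i\theta_1P_1}.
\]
For $l\le D-1$ the sign is always positive, so these ancillas form $M$. The other
$k$ belong to Bob, whose table is polynomial in the sines and cosines of $k$
angles. The derivative of $U(\theta)$ at $\theta=0$ has rank $L$. Hence
$\dim\mathcal G\ge D-1+k$, and the upper bound shows that $\dim\mathcal T=k$ and
that equality holds.

For $k=D^2-D$, the gates $U(\theta)$ fill a neighborhood of $I$. Finitely many of
its left translates, by gates $U_1,\dots,U_t$, cover the compact group $\SU(D)$.
Let Bob finish with one of the $U_i$. The byproducts still form a finite set and
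$k$ is unchanged, and the scheme is now universal. \qed

\subsection{Proof of Theorem 2}

Compact matrix groups are real algebraic~\cite{OV}, so $\mathcal G$ is
semialgebraic. By (F1) it suffices to exclude $\dim\mathcal G=D^2-1$. In that
case (F2) gives an open cube $\Omega\subset\SU(D)$ on which $m$ and all $B_s$ are
smooth functions of $U$. Equation~(\ref{branch}) now reads
$K_s=B_sU\otimes|a_s\rangle$.

Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $\SU(D)$ and $H$. Let
$\mathfrak m$ be the orthogonal complement of $\mathfrak h$ for
$\langle u,v\rangle=-\Tr uv$. Then $\mathfrak m\ne0$ and
$[\mathfrak h,\mathfrak m]\subset\mathfrak m$. Since $\Omega$ is connected, each
$B_s$ stays in one coset, so $B_s^\dagger\dd B_s$ takes values in $\mathfrak h$.
Define
\[
\xi=\dd U\,U^\dagger,\qquad
\eta=\sum_sp_sB_s^\dagger\,\dd B_s,\qquad
\gamma=\xi+\eta .
\]
The form $\eta$, and hence $\dd\eta$, takes values in $\mathfrak h$.
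Differentiating $K_s$ gives $[\sum_sK_s^\dagger\dd K_s]_0=U^\dagger\gamma U$,
which is closed by the Lemma. Using $\dd U=\xi U$ and
$\dd U^\dagger=-U^\dagger\xi$, we obtain
\begin{equation}
\dd\gamma=\xi\wedge\gamma+\gamma\wedge\xi,\qquad \dd\xi=\xi\wedge\xi .
\label{structure}
\end{equation}

Identify $u\in\mathfrak g$ with the tangent vector $uU$. At each point, $\gamma$
is then a linear map on $\mathfrak g$ with $\gamma u=u+\eta u$.
Equation~(\ref{structure}) yields
\[
\dd\eta(u,v)=[u,v]+[u,\eta v]+[\eta u,v],
\]
and therefore
\begin{equation}
[\gamma u,\gamma v]=\dd\eta(u,v)+[\eta u,\eta v]\in\mathfrak h .
\label{bracket}
\end{equation}

We claim that the map $\gamma$ is the same at all points of $\Omega$. Write
$\gamma u=u_{\mathfrak m}+\lambda u$, where $u_{\mathfrak m}$ is the projection
of $u$ onto $\mathfrak m$ and $\lambda u\in\mathfrak h$. Pairing
Eq.~(\ref{bracket}) with $w_{\mathfrak m}$ gives
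\[
\langle[u_{\mathfrak m},v_{\mathfrak m}],w_{\mathfrak m}\rangle
+\langle[\lambda u,v_{\mathfrak m}],w_{\mathfrak m}\rangle
-\langle[\lambda v,u_{\mathfrak m}],w_{\mathfrak m}\rangle=0 .
\]
Let $\delta$ be the difference of the maps $\lambda$ at two points, and put
$f(u,v,w)=\langle[\delta u,v_{\mathfrak m}],w_{\mathfrak m}\rangle$. The last
equation shows that $f$ is symmetric in $u,v$. Invariance of the inner product
shows that it is antisymmetric in $v,w$. As in the uniqueness proof for the
Levi-Civita connection, this forces $f=0$:
\[
f(u,v,w)=f(v,u,w)=-f(v,w,u)=-f(w,v,u)=f(w,u,v)=f(u,w,v)=-f(u,v,w).
\]
So $\delta u$ commutes with $\mathfrak m$. The elements of $\mathfrak h$ that
commute with $\mathfrak m$ form a proper ideal of $\mathfrak g$, and
$\mathfrak g$ is simple. Hence $\delta=0$, as claimed.

We thus have $\gamma=\Gamma\circ\xi$ for a constant linear map $\Gamma$, and
Eq.~(\ref{structure}) becomes
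\[
\Gamma[u,v]=[\Gamma u,v]+[u,\Gamma v].
\]
Every derivation of $\mathfrak g$ is inner, so $\Gamma u=[A,u]$ for some
$A\in\mathfrak g$. Then $\langle\Gamma u,u\rangle=0$ for all $u$. But
$\Gamma u-u\in\mathfrak h$, so
$\langle\Gamma u,u\rangle=\langle u,u\rangle>0$ for nonzero $u\in\mathfrak m$.
This is a contradiction. \qed

\subsection{Proof of Theorem 3}

Suppose that Bob always succeeds. Purify the resource state, and replace both
POVMs and Bob's channels by isometries that keep the outcomes in registers of
fixed size. Let $|\chi_\beta\rangle$ be the global state after the isometry on
$M_2$ alone. It does not depend on $\alpha$. The rest of the protocol is an
isometry $T$ determined by $\alpha$ and the table. Since Bob's output is pure,
\[
T|\chi_\beta\rangle=(\cos\alpha\,|0\rangle+z\sin\alpha\,|1\rangle)\otimes|a\rangle,
\qquad z=e^{2i\beta},
\]
for some vector $|a\rangle$.

Choose distinct $\alpha_1,\alpha_2,\dots\in S_1$. There are finitely many tables.
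A diagonal argument therefore gives distinct $\beta_1,\beta_2,\dots\in S_2$ such
that, for each $i$, the table used for $(\alpha_i,\beta_l)$ is the same for all
large $l$. With $z_l=e^{2i\beta_l}$, we get isometries $T_i$ satisfying
\begin{equation}
T_i|\chi_{\beta_l}\rangle
=(\cos\alpha_i\,|0\rangle+z_l\sin\alpha_i\,|1\rangle)\otimes|a_{il}\rangle
\quad\text{for all large }l .
\label{seq}
\end{equation}

Next we replace these sequences by polynomials. Let $\mathcal S$ be the space of
complex sequences modulo those that are eventually zero. A rational function $R$
acts on $\mathcal S$ through multiplication by $R(z_l)$, which is defined for
large $l$ because the $z_l$ are distinct. This makes $\mathcal S$ a vector space
over the field $\mathbb C(z)$.

The finitely many components of the unit vectors $|\chi_{\beta_l}\rangle$ define
elements of $\mathcal S$, not all zero. Take a $\mathbb C(z)$-linear map
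$\mathcal S\to\mathbb C(z)$ that does not annihilate all of them, and rescale it
so that their images are polynomials. Applying it to each component of
Eq.~(\ref{seq}) gives
\[
T_i|\chi(z)\rangle
=(\cos\alpha_i\,|0\rangle+z\sin\alpha_i\,|1\rangle)\otimes|a_i(z)\rangle .
\]
Here $|\chi(z)\rangle$ is a nonzero polynomial vector independent of $i$. The
vector $|a_i(z)\rangle=\langle0|T_i|\chi(z)\rangle/\cos\alpha_i$ is polynomial
too. Since $T_i$ is an isometry, for all complex $w$ and $z$,
\[
\langle\chi(w)|\chi(z)\rangle
=(\cos^2\alpha_i+\bar wz\sin^2\alpha_i)\,\langle a_i(w)|a_i(z)\rangle .
\]
The left side is a nonzero polynomial in $\bar w$ and $z$ that does not depend on
$i$. The right side gives it infinitely many pairwise coprime, nonconstant
factors, which is impossible. \qed

\section{Discussion}

We have shown that byproducts not only occur but must be acted on during the
computation, and we have determined how many parameters of a gate have to wait
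for them. For one qubit the answer is two. The familiar implementation by three
Euler angles, the first of which needs no adaptation, is therefore optimal among
all resource states. Theorem~3 is sharp as well, since the pattern in the proof
of Theorem~1 prepares those states with one bit of feed-forward.

Several ingredients have precedents. Compressing single-site generators to a
code space is the central step of the Eastin--Knill theorem~\cite{EK}. Here no
error-detection property is assumed, and these compressions need not be trivial.
Their place is taken by the dichotomy in the Lemma. Semialgebraic geometry was
recently applied to exact protocols by Folkertsma \emph{et al.}~\cite{FGMS}, to
rule out perfect non-local quantum computation. Comparing inner products, as in
Theorem~3, goes back to the no-programming theorem~\cite{NC}. That commuting
gates need no feed-forward is well known~\cite{BB,SB}, and Theorem~1 shows that
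no resource state reaches a family of larger dimension. We count parameters and
not rounds because, in adaptive circuits of exponential width, a constant number
of rounds suffices for every unitary~\cite{Cao}.

Our theorems concern exact implementation on a finite resource. For $k=0$, the
achievable channels form a compact set. Each gate outside the nowhere dense set
$\mathcal G$ then has a positive minimal error, and a positive minimal failure
probability if failures are allowed. In particular, one resource state cannot
implement all Clifford$+T$ circuits without feed-forward. We do not obtain a rate
for this error as $N$ grows.

Some restriction on the particles is necessary in Theorems~1 and~2. If the input
and half of a maximally entangled state count as one particle of dimension $4^n$,
a single rotated Bell measurement implements any gate up to a Pauli
byproduct~\cite{Nielsen}. Both impossibility proofs do extend to qudits measured
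in a fixed basis rotated by diagonal phase gates, because $g_j^\dagger\dd g_j$ is
then again a combination of exact forms with constant coefficients. For general
measurements on spin-1 particles~\cite{BM}, for general single-qubit POVMs, and
for a fixed input, we have only Theorem~3. Whether feed-forward can be avoided in
those cases, when every setting may depend on the whole computation, remains
open.

\end{document}
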